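# Projective modules over idempotent semirings: a sharp Kaplansky theorem and a tropical Serre–Swan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macpherson classified the finitely generated projective modules over free semirings on $\mathbb F_1$-domains and over the semiring of convex piecewise-affine functions on a polytope. We determine exactly which commutative idempotent semirings admit such a classification, and we prove it for projective modules of arbitrary cardinality. The criterion holds for the free semiring on every monoid pair and for function semirings with a maximum principle. It fails for every semifield that is not totally ordered. Over an arbitrary idempotent semifield we classify all projective modules by weighted branched covers, and we compute their minimal number of generators. A sharp Forster–Swan bound follows.

## 1. Introduction

Semirings are commutative and additively idempotent, with $0\ne1$. We write $x\le y$ if $x+y=y$. A module is projective if it is a retract of a free module.

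### Known results

Projective modules over the Boolean semifield $\mathbb B$ go back to Horn and Kimura [HK]. Cohen, Gaubert and Quadrat [CGQ] related projectivity over idempotent semifields to von Neumann regularity of matrices. Over $(\mathbb R,\max,+)$, Izhakian, Johnson and Kambites [IJK] characterised the projective tropical polytopes, and Johnson and Kambites [JK] related them to finite asymmetric metric spaces.

To my knowledge, the most general classification is Macpherson's [M, §§4.5, 5.1, 5.2]. It describes the finitely generated projective modules over:

* the free semiring $\mathbb B[A;A^+]$, when $(A;A^+)$ is an $\mathbb F_1$-domain;
* the semifield $H\cup\{-\infty\}$, for a totally ordered abelian group $H$;
* the semiring $\mathrm{CPA}(\Delta)$ of convex piecewise-affine functions on an $H$-rational polytope $\Delta$, with integer slopes and constant terms in a subgroup $H\subseteq\mathbb R$.

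In the last case the modules correspond to convex families of weight polyhedra. Several intermediate results of [M] need no finite generation. For monoids that are not domains, [M] has partial results and an example in which its classification fails.

Later work concerns other aspects. Jun, Mincheva and Tolliver [JMT] study locally free modules and relate topological tropical vector bundles to unbranched coverings. Borger and Jun [BJ] compare projectivity, flatness and local freeness.

### New results

Call $\varepsilon\in R$ a *local idempotent* if $\varepsilon^2=\varepsilon\neq0$ and if $p+q=\varepsilon$ with $p,q\in\varepsilon R$ implies $p=\varepsilon$ or $q=\varepsilon$.

**Definition.** A *weighted poset* over $R$ is a matrix $D=(d_{ij})_{i,j\in I}$, with finitely many nonzero entries in each column, such that:

* **(P1)** $\varepsilon_i:=d_{ii}$ is a local idempotent, and $d_{ij}\in\varepsilon_i\varepsilon_jR$;
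* **(P2)** $d_{ij}d_{jk}\le d_{ik}$;
* **(P3)** $d_{ij}d_{ji}\ne\varepsilon_i$ for $i\ne j$.

It is *unital* if all $\varepsilon_i=1$. A weighted poset satisfies $D^2=D$, so its image
$$P(D)=\Big\{p\in\bigoplus_i\varepsilon_iR:\ d_{ij}p_j\le p_i\text{ for all }i,j\Big\}$$
is projective. Homomorphisms $P(D)\to P(D')$ are the column-finite matrices $F$ with $D'FD=F$.

An *isomorphism* $D\to D'$ consists of a bijection $\sigma:I\to I'$ with $\varepsilon'_{\sigma i}=\varepsilon_i$, and units $u_i$ of the semirings $\varepsilon_iR$, such that $d'_{\sigma i,\sigma j}=u_id_{ij}u_j^{-1}$. It induces the module isomorphism given by $p'_{\sigma i}=u_ip_i$.

Macpherson's classifying data amount to finite unital weighted posets (see §3).

**Theorem A.** *For any semiring $R$, the following are equivalent.*

1. *Condition* **(S)** *holds: whenever $a=a^2+b$ and $ab\le b$, there are local idempotents $\varepsilon_1,\dots,\varepsilon_r$, $r\ge0$, with $a\varepsilon_i=\varepsilon_i$ and $a=b+\sum_i\varepsilon_i$.*
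2. *Every projective $R$-module is isomorphic to some $P(D)$.*
3. *Every projective $R$-module with two generators is isomorphic to some $P(D)$.*

*The same equivalence holds with $D$ required to be unital and* (S) *replaced by*
$$a=a^2+b\ \Longrightarrow\ a=1\ \text{ or }\ a=b.\tag{N}$$
*Over any $R$, every isomorphism $P(D)\to P(D')$ is induced by a unique isomorphism $D\to D'$.*

**Theorem B.** *Condition* (S) *holds for $\mathbb B[A;A^+]$ for every monoid pair, and for every finite semiring. Condition* (N) *holds for the following semirings under $(\max,+)$, with the constant $-\infty$ included:*

1. *any semiring of continuous convex functions on a convex subset of $\mathbb R^m$;*
2. *the plurisubharmonic functions on a connected complex manifold;*
3. *the tropical Laurent polynomial functions on a connected open subset of a tropical variety, or on the closure of such a subset.*

Here a tropical variety is a pure-dimensional rational polyhedral complex that is balanced with positive weights.

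These theorems remove from Macpherson's classification the hypotheses of finite generation, of being a domain, and of polyhedrality. They also show exactly how far a classification of this form extends.

A semifield satisfies (S) only if it is totally ordered. Indeed, (S) with $a=1$, $b=0$ forces $1$ to be local, and $x/(x+y)+y/(x+y)=1$ for nonzero $x,y$. Semifields of tropical rational functions therefore need a different answer.

**Theorem C.** *Let $K$ be any idempotent semifield, and let $X$ be a model of $K$. (Models always exist; the definitions are in §4.) Every projective $K$-module is isomorphic to the module $L(Y,d)$ of a weighted branched cover $(Y,d)$ of $X$, and every such module is projective. Every isomorphism $L(Y,d)\to L(Y',d')$ is induced by a unique isomorphism of weighted branched covers. For finite $n$, the module $L(Y,d)$ can be generated by $n$ elements if and only if $Y$ has an atlas with at most $n$ sheets.*

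Here is a concrete case. For a continuous map $\pi:Y\to X$, let $\chi(\pi)$ be the least number of closed sets that cover $Y$ and on each of which $\pi$ is injective.

**Theorem D.** *Let $X$ be a nonempty compact metrizable space, and let $K=C(X,\mathbb R)\cup\{-\infty\}$. Consider the images $P$ of finite max-plus idempotent matrices $E$ with entries in $C(X,\mathbb R)$.*

1. *Their isomorphism classes correspond bijectively to classes of pairs $(\pi,d)$ of the following kind. The map $\pi:Y\to X$ is a continuous open surjection of compact metrizable spaces with $\chi(\pi)<\infty$. The function $d:Y\times_XY\to\mathbb R$ is continuous, vanishes on the diagonal, and satisfies*
$$d(y,y')+d(y',y'')\le d(y,y''),\qquad d(y,y')+d(y',y)<0\quad(y\ne y').$$
*Pairs are taken up to homeomorphism over $X$ and addition of $g(y)-g(y')$ to $d$, with $g$ continuous.*
2. *The minimal number of generators of $P$ is $\chi(\pi)$.*
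3. *If $X$ is a polyhedron of dimension $m$ and $E(x)$ has rank $r$ for all $x$, then $P$ is generated by $m+r$ elements. This bound is sharp for all $m\ge0$ and $r\ge2$.*

The rank of $E(x)$ is the minimal number of generators of its image over $\mathbb R\cup\{-\infty\}$.

Theorem A is modelled on Kaplansky's theorem for local rings [K] and its extension to semiperfect rings. Theorems C and D are modelled on the Serre–Swan and Forster–Swan theorems [Sw1, Sw2]. Weighted posets are enriched categories in the spirit of Lawvere [L]. For modules over quantales, Stubbe [St] studies the distinction between projective modules and presheaf modules. Theorem A determines when the analogous distinction disappears over a semiring.

## 2. Proof of Theorem A

A *dual basis* of a module $P$ is a family of pairs $(v_k,\varphi_k)\in P\times\operatorname{Hom}(P,R)$ such that, for every $p\in P$, almost all $\varphi_k(p)$ vanish and $p=\sum_k\varphi_k(p)v_k$. A module is projective exactly when it has a dual basis. In that case the $v_k$ can be any generating family.

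Given a dual basis, the matrix $E=(\varphi_k(v_l))$ is column-finite and idempotent, and $p\mapsto(\varphi_k(p))_k$ identifies $P$ with its image. Conversely, the columns and coordinate functionals form a dual basis of the image of any column-finite idempotent matrix.

We write $v\varphi$ for the endomorphism $p\mapsto\varphi(p)v$, and call $\varphi(v)$ the *trace* of the pair.

**Lemma 2.1.** *Let $(v,\varphi)$ belong to a dual basis. Put $t=v\varphi$, and let $s$ be the sum of the endomorphisms given by the other pairs. Put $a=\varphi(v)$ and $b=\varphi(sv)$. Then*
$$a=a^2+b,\qquad ab\le b,\qquad bt\le s,\qquad \mathrm{id}=at+s.$$
*In particular, the pair can be deleted if $a=b$.*

*Proof.* We have $\mathrm{id}=t+s$, so $t,s\le\mathrm{id}$. Hence
$$a=\varphi((t+s)v)=a^2+b,\qquad ab=\varphi(tsv)\le\varphi(sv)=b,\qquad bt=tst\le s.$$
Finally, $t^2=at$ and $\mathrm{id}=t^2+ts+st+s^2\le t^2+s\le\mathrm{id}$. ∎

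We shall modify a dual basis one pair at a time, replacing the pair by finitely many scalar multiples of it, possibly none. This can be done for all the original pairs along a well-ordering. The dual basis property survives at limit stages, because for each $p$ only finitely many original pairs have $\varphi_k(p)\neq0$.

**Corollary 2.2.** *Over any semiring, all pairs of trace $0$ can be deleted from a dual basis. Under* (N), *all pairs of trace different from $1$ can be deleted.*

*Proof.* In both cases $a=b$ at each deletion. ∎

### (1) implies (2)

Take a dual basis of $P$ and a pair $(v,\varphi)$ in it. By Lemma 2.1 and (S), we have $a=b+\sum\varepsilon_i$ with $\varepsilon_i$ local and $a\varepsilon_i=\varepsilon_i$. Then
$$\mathrm{id}=at+s=bt+\sum_i\varepsilon_it+s=\sum_i\varepsilon_it+s.$$
So we may replace $(v,\varphi)$ by the pairs $(\varepsilon_iv,\varepsilon_i\varphi)$, whose traces are $\varepsilon_i$. After treating all original pairs, the matrix $d_{ij}=\varphi_i(v_j)$ satisfies (P1). It satisfies (P2) because it is idempotent.

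Now make a second well-ordered pass. Delete $i$ if some $j\neq i$ that is still present has $d_{ij}d_{ji}=\varepsilon_i$. This is allowed, since for this pair $a\ge b\ge d_{ij}d_{ji}=a$. The surviving matrix $D$ satisfies (P3), and $P\cong P(D)$.

### (3) implies (1)

Since (2) trivially implies (3), this will complete the equivalence.

Let $a=a^2+b$ and $ab\le b$, and put $u=1+a$. Then $u^2=u$, $ua=a$, $ub=b$ and $b\le a\le u$. Hence
$$E=\begin{pmatrix}a&b\\u&u\end{pmatrix}$$
is idempotent. By (3), its image has a dual basis $(v_i,\varphi_i)$ coming from a weighted poset. Put $\psi_i=\varphi_i\circ E$. Then $E=\sum_iv_i\psi_i$, and this sum is finite.

Fix $i$, and write $v_i=(p,q)^{\mathsf T}$ and $\psi_i=(p',q')$. The four entries lie in $\varepsilon_iR$, and $pp'+qq'=\varepsilon_i$. From $v_i\psi_i\le E$ and $Ev_i=v_i$ we get
$$pp'\le a,\qquad pq'\le b,\qquad qp'\le u,\qquad ap\le p.$$
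Since $\varepsilon_i$ is local, one of two cases holds.

* If $qq'=\varepsilon_i$, then $pp'=(pq')(qp')\le bu=b$.
* If $pp'=\varepsilon_i$, then $a\varepsilon_i=app'\le\varepsilon_i=\varepsilon_i^2\le a\varepsilon_i$, so $a\varepsilon_i=\varepsilon_i$.

The entry $a$ of $E$ is the sum of the elements $pp'$ over all $i$, and $b\le a$. This proves (S).

### The unital case

Assume (N). Taking $b=0$ shows that $0$ and $1$ are the only idempotents. If $x+y=1$, then $x=x^2+xy$. So either $x=1$, or $x=xy\le y$ and then $y=1$. Thus $1$ is local, (S) holds, and every weighted poset is unital.

Conversely, if the weighted poset in the preceding argument is unital, that argument gives $a=b$ or $a\cdot1=1$.

### Isomorphisms

Identify $P(D)$ with $P(D')$ by the given isomorphism. Let $(v_i,\varphi_i)$ and $(v'_j,\varphi'_j)$ be the two standard dual bases. For each $i$,
$$\varepsilon_i=\sum_j\varphi_i(v'_j)\varphi'_j(v_i)$$
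is a finite sum in $\varepsilon_iR$. By locality, we can choose $j=\sigma(i)$ whose term equals $\varepsilon_i$. Then $\varepsilon_i\varepsilon'_j=\varepsilon_i$. Choose $\tau:I'\to I$ symmetrically.

For $j=\sigma(i)$ and $k=\tau(j)$, the inequality $v'_j\varphi'_j\le\mathrm{id}$ gives
$$\varepsilon_i\ge d_{ik}d_{ki}\ge\varphi_i(v'_j)\varphi'_j(v_k)\,\varphi_k(v'_j)\varphi'_j(v_i)=\varepsilon_i\varepsilon'_j=\varepsilon_i .$$
By (P3), $k=i$. By symmetry, $\sigma$ and $\tau$ are inverse bijections, whatever choices were made. In particular, the choices were unique.

For $j=\sigma(i)$, put $u_i=\varphi'_j(v_i)$ and $w_i=\varphi_i(v'_j)$. Both lie in $\varepsilon_iR$, and $\varepsilon_i=u_iw_i=\varepsilon'_j$. From $v_i\varphi_i\le\mathrm{id}$ and $v'_j\varphi'_j\le\mathrm{id}$ we obtain
$$u_i\varphi_i\le\varphi'_j,\qquad w_i\varphi'_j\le\varphi_i,\qquad w_iv_i\le v'_j,\qquad u_iv'_j\le v_i.$$
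Hence $\varphi'_{\sigma i}=u_i\varphi_i$ and $v'_{\sigma i}=u_i^{-1}v_i$. So $(\sigma,u)$ is an isomorphism of weighted posets inducing the given map.

Any isomorphism inducing that map satisfies these last two equations. Its bijection is therefore an admissible choice of $\sigma$, and its units are $\varphi'_{\sigma i}(v_i)$. This proves uniqueness. ∎

## 3. Proof of Theorem B

### Monoid pairs

Let $A$ be a commutative monoid with zero, and let $A^+\subseteq A$ be a submonoid containing $0$. (If $A$ is only given as an $A^+$-algebra, replace $A^+$ by its image.) The semiring $R=\mathbb B[A;A^+]$ consists of the finitely generated $A^+$-submodules of $A$. Addition is union, and multiplication is the setwise product.

Suppose $\varepsilon\in R$, as a subset of $A$, is closed under multiplication and has an identity element $e\neq0$. Then $\varepsilon$ is a local idempotent. Indeed, $\varepsilon^2=\varepsilon$. If $\varepsilon=p\cup q$ with $p,q\in\varepsilon R$ and, say, $e\in p$, then $p=p\varepsilon\supseteq e\varepsilon=\varepsilon$.

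Now let $a=a^2\cup b$ and $ab\subseteq b$. Let $S$ be a finite generating set of $a$, and let $M$ be the monoid $A^+\cup a$. Every element of $a\setminus b$ lies in $sM$ for some $s\in S\setminus b$.

Fix $x\in S\setminus b$. Among the $y\in S\setminus b$ with $x\in yM$, choose one with $yM$ maximal. Write $y=y_1y_2$ with $y_1,y_2\in a$. Neither factor lies in $b$, since $ab\subseteq b$. So $y_i\in s_iM$ for some $s_i\in S\setminus b$. Then $x\in yM\subseteq s_iM$, and maximality gives $s_iM=yM$. Therefore $y=y^2w$ for some $w\in M$.

Put $e=yw\in a$. Then $ey=y$, so $e^2=e$ and $ex=x\ne0$. The submodule $\varepsilon_x=ea$ is closed under multiplication and has identity $e$, so it is a local idempotent. Also $x\in\varepsilon_x\subseteq a$ and $a\varepsilon_x=\varepsilon_x$. Hence $a=b\cup\bigcup_{x\in S\setminus b}\varepsilon_x$, which is (S).

If $a$ is itself a local idempotent and $b=\{0\}$, locality gives $a=\varepsilon_x$ for some $x$. So *the local idempotents of $\mathbb B[A;A^+]$ are exactly the finitely generated $A^+$-submodules of $A$ that are closed under multiplication and have a nonzero identity element.*

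For an $\mathbb F_1$-domain the only one is $A^+$. Indeed, the identity must be $1$. If $f$ is a nonzero element of such a submodule, iterating multiplication by $f$ on the finitely many generators gives $f^ns\in A^+s$ for some $n\ge1$ and $s\neq0$. Cancellation and saturation then give $f\in A^+$. In this case Macpherson's ordered free module with basis $(x_i)$ corresponds to the matrix $d_{ij}=\{f\in A:fx_i\le x_j\}$.

### Finite semirings

Let $a=a^2+b$ and $ab\le b$. By induction, $a=a^n+b$ for all $n\ge1$. The powers of $a$ decrease, so they stabilise at an idempotent $e$ with $ae=e$ and $a=e+b$. It suffices to write every idempotent $e$ as a sum of local idempotents lying in $eR$.

If $e\ne0$ is not local, write $e=p+q$ with $p,q<e$ in $eR$. The powers of $p$ and $q$ decrease to idempotents $p',q'<e$ in $eR$. Expanding $(p+q)^n$ for large $n$ gives $e=p'+q'$. We conclude by induction on the order.

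### Function semirings

**Lemma 3.1.** *Let $R$ be a semiring of functions $X\to[-\infty,\infty)$ under $(\max,+)$, and let $U\subseteq X$. Assume either that $U=X$, or that $U$ is dense and the functions are continuous. Suppose every $a\in R$ with $a\le0$ that vanishes at a point of $U$ vanishes identically. Then $R$ satisfies* (N).

*Proof.* Let $a=\max(2a,b)$. Then $b\le a\le0$. If $a\not\equiv0$, then $a<0$ on $U$. At each point of $U$, either $a=-\infty$ or $2a<a$. In both cases $b=a$ there. Hence $b=a$ on $X$. ∎

For convex functions, take $U$ to be the relative interior. For plurisubharmonic functions, take $U=X$. The hypothesis is then the usual maximum principle.

In the third case, let $U$ be the given connected open subset of a tropical variety of dimension $k$ in $\mathbb R^m$. Suppose $a\le0$ on $U$ and $a(x)=0$ with $x\in U$. Choose a monomial $\ell\le a$ with $\ell(x)=0$. Its linear part $\lambda$ is nonpositive on the star fan $\Sigma$ at $x$.

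Suppose $\lambda$ is nonzero on some maximal cone. Complete $\lambda$ to an integral linear map $\mathbb R^m\to\mathbb R^k$ that is injective on that cone. The push-forward of a balanced fan is balanced [GKM, §2]. So the image of $\Sigma$ contains a nonempty $k$-dimensional balanced fan with positive weights, and such a fan has support $\mathbb R^k$. This contradicts $\lambda\le0$.

Thus $\ell=0$, and hence $a=0$, near $x$ in $U$. The set $\{a=0\}\cap U$ is therefore open and closed in $U$. So $a$ vanishes on $U$ and on its closure. This completes the proof of Theorem B. ∎

### Geometric form and descent

For these function semirings, a finite weighted poset is encoded by its family of weight polyhedra
$$\{(x,z)\in X\times\mathbb R^I:\ z_i-z_j\ge d_{ij}(x)\text{ for all }i,j\}.$$
Indeed, $d_{ij}(x)$ is the infimum of $z_i-z_j$ on the fibre over $x$. To see this, apply $D(x)$ to the vector with $j$th entry $0$ and other entries $-N$, and let $N\to\infty$. For $\mathrm{CPA}(\Delta)$ these are Macpherson's convex families.

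Theorem A also gives a descent statement of the kind suggested in the introduction of [M].

**Corollary 3.2.** *Let $\mathcal O$ be the sheaf, in the Euclidean topology, of functions on a polytope $\Delta$ that locally belong to $\mathrm{CPA}(\Delta)$. An $\mathcal O$-module that is locally a retract of a finite free module is globally one.*

*Proof.* On small convex open sets $U$, the module is the image of a finite unital weighted poset $D_U$ over $\mathcal O(U)$. Condition (P3) survives restriction to nonempty convex open subsets, by the maximum principle.

By Theorem A, the transition maps are permutations combined with translations by units. Units are affine functions and extend uniquely to $\Delta$. So the transition maps form a cocycle in the discrete group $(\mathrm{CPA}(\Delta)^\times)^n\rtimes S_n$. The cocycle is trivial because $\Delta$ is simply connected. After the corresponding changes of coordinates, the $D_U$ glue to a global idempotent matrix. ∎

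## 4. Branched covers for semifields

From now on we use additive notation. Thus $K=G\cup\{-\infty\}$, where $G$ is an abelian lattice-ordered group ($\ell$-group), and the operations are $\max$ and $+$.

### Models

Suppose $G$ is embedded as an $\ell$-subgroup of $\prod_{x\in X}\Gamma_x$, where $X\ne\emptyset$ and each $\Gamma_x$ is a totally ordered abelian group. A *zero set* is a set $Z(g)=\{x:g(x)=0\}$ with $g\in G$. Zero sets are closed under binary unions and intersections: use the minimum and maximum of absolute values.

We call $X$, with this embedding, a *model* of $K$ if the following holds.

> **Gluing.** If $Z,Z'$ are zero sets and $f,g\in G$ agree on $Z\cap Z'$, then some $h\in G$ equals $f$ on $Z$ and $g$ on $Z'$.

Gluing for finitely many zero sets follows by induction. Put $K_x=\Gamma_x\cup\{-\infty\}$. This semifield satisfies (N), since $a=\max(2a,b)>b$ forces $a=0$.

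**Lemma 4.1.** *The following are models.*

1. *For any $G$, the set of $\ell$-ideals $\mathfrak p$ for which $\Gamma_{\mathfrak p}=G/\mathfrak p$ is totally ordered, allowing $\mathfrak p=G$.*
2. *A compact metrizable space $X$, for $G=C(X,\mathbb R)$.*
3. *A compact polyhedron $X$, for any $\ell$-group $G$ of continuous piecewise-affine functions on it.*

*Proof.* Case 2 is Tietze's theorem. For case 1 we use the standard fact that every $\ell$-ideal is the intersection of the $\mathfrak p$ containing it [BKW]. In particular, $G$ embeds in the product.

In cases 1 and 3, write $Z=Z(p)$ and $Z'=Z(q)$ with $p,q\ge0$. We claim that $|f-g|\le n(p+q)$ for some $n$. In case 1, the fact just quoted puts $f-g$ in the $\ell$-ideal generated by $p+q$. In case 3, triangulate so that $|f-g|$ and $p+q$ are affine on each simplex, and compare values at the vertices. Now $h=\max(f-np,\,g-nq)$ works. ∎

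Case 3 includes the fraction semifield of $\mathrm{CPA}(\Delta)$ and the rational function semifield of a compact metric graph. For the rest of §§4–5, fix a model $X$.

### Covers

An *atlas* for a map of sets $\pi:Y\to X$ is a finite family of sections $s_k:Z_k\to Y$, called *sheets*, whose images cover $Y$. We require each $Z_k$ and each coincidence set $\{x\in Z_k\cap Z_l:s_kx=s_lx\}$ to be a zero set. Two atlases are *equivalent* if their union is an atlas.

A function $f$ on $Y$, with $f(y)\in\Gamma_{\pi y}$, is *regular* if each $f\circ s_k$ is the restriction of an element of $G$. By gluing, this depends only on the equivalence class of the atlas. Fibre products and restrictions to zero sets inherit atlases. Write
$$(\pi_*f)(x)=\max_{y\in Y_x}f(y).$$

A *branched cover* is a surjection $\pi:Y\to X$ with an equivalence class of atlases, one of which satisfies:

> **(O)** $X$ is a finite union of zero sets $W$ such that $\pi^{-1}(W)$ is covered by the sheets $s_k$ with $Z_k\supseteq W$.

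In the geometric cases, (O) says that $\pi$ is open (Lemma 6.1).

**Lemma 4.2.** *Let $Y\to X$ have an atlas, and let $Z$ be a zero set.*

1. *Every regular function on $\pi^{-1}(Z)$ extends to a regular function on $Y$.*
2. *If $h$ is regular on $Y$ and $h\le0$ over $Z$, then $h\le g\circ\pi$ for some $g\in G$ vanishing on $Z$.*
3. *If $Y$ is a branched cover and $f$ is regular, then $\pi_*f\in G$.*

*Proof.* (1) Extend one sheet at a time. On the $k$th sheet, compatible values are already prescribed over $Z\cap Z_k$ and over the coincidence sets with earlier sheets. Glue them.

(2) For each $k$, glue $\max(h\circ s_k,0)$ on $Z_k$ with $0$ on $Z$. Take the maximum of the results.

(3) On each $W$ in (O), $\pi_*f$ is the maximum of the $f\circ s_k$ with $Z_k\supseteq W$. Glue these functions. ∎

**Definition.** A *weighted branched cover* $(Y,d)$ consists of:

* a poset $C$ in which every principal lower set is finite;
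* a disjoint union $Y=\coprod_{c\in C}Y_c$ of branched covers of $X$, called *blocks*;
* a function $d$ on $Y\times_XY$ that is regular on $Y_c\times_XY_{c'}$ if $c\le c'$, and identically $-\infty$ there otherwise.

We require that each $d_x=d|_{Y_x\times Y_x}$ be a unital weighted poset over $K_x$. An atlas of $Y$ means a choice of atlas in the given class on each block.

Let $\mathcal O(Y)$ be the $K$-module of functions that are regular on finitely many blocks and identically $-\infty$ on the others. By Lemma 4.2(3), $\pi_*$ is a $K$-linear map $\mathcal O(Y)\to K$. Define
$$L(Y,d)=\{f\in\mathcal O(Y):\ d(y,y')+f(y')\le f(y)\text{ on }Y\times_XY\}.$$

An *isomorphism* $(Y,d)\to(Y',d')$ is a pair $(\sigma,g)$. Here $\sigma:Y\to Y'$ is a bijection over $X$ that identifies the blocks and their classes of atlases, $g$ is regular on every block, and
$$d'(\sigma y,\sigma y')=g(y)+d(y,y')-g(y').\tag{1}$$
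It induces the module isomorphism $F$ given by
$$(Ff)(\sigma y)=g(y)+f(y).\tag{2}$$

## 5. Proof of Theorem C

### Step 1. $L=L(Y,d)$ is projective, with one generator for each sheet

Fix any atlas. Let $s_k:Z_k\to Y$ be a sheet, lying in the block $c(k)$. Using Lemma 4.2(1), choose functions $u_k,w_k$ on $Y$ such that
$$u_k(y)=d(y,s_kx),\qquad w_k(y)=d(s_kx,y)\qquad(x\in Z_k,\ y\in Y_x).$$
We take $u_k$ regular on the blocks $c\le c(k)$, and $w_k$ regular on the blocks $c'\ge c(k)$. Each is $-\infty$ on the remaining blocks.

For $c\le c(k)\le c'$, the function $u_k(y)+w_k(y')-d(y,y')$ is regular on $Y_c\times_XY_{c'}$. It is nonpositive over $Z_k$ by (P2). Only finitely many $c$ occur. So by Lemma 4.2(2) we can subtract from $w_k|_{Y_{c'}}$ an element of $G$ vanishing on $Z_k$, and make all these functions nonpositive everywhere. Do this for every $k$ and $c'$. Then
$$d(y,y')=\max_k\big(u_k(y)+w_k(y')\big),$$
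where the maximum is attained by any sheet through $y'$.

For $f\in\mathcal O(Y)$, put $\varphi_k(f)=\pi_*(w_k+f)\in K$. This is $-\infty$ unless $c(k)$ lies below a block on which $f$ is finite. It is therefore $-\infty$ for almost all $k$. Define
$$(\Pi f)(y)=\max_{y'\in Y_{\pi y}}\big(d(y,y')+f(y')\big).$$
Then $\Pi f=\max_k(u_k+\varphi_k(f))$, so $\Pi$ is a linear endomorphism of $\mathcal O(Y)$. Working fibrewise, we see that it is idempotent with image $L$.

Put $v_k=\Pi u_k\in L$. For $f\in L$ we obtain
$$f=\Pi^2f=\max_k\big(v_k+\varphi_k(f)\big).\tag{3}$$
Thus $(v_k,\varphi_k)$ is a dual basis of $L$. We record two further facts.

* **(a)** For $x\in Z_k$, the restriction $v_k|_{Y_x}$ is the column $d(\cdot,s_kx)$.
* **(b)** If $c(k)=c(l)$, then $\varphi_k(v_l)$ is finite and $v_k+\varphi_k(v_l)\le v_l$.

### Step 2. Isomorphisms

Let $F:L(Y,d)\to L(Y',d')$ be an isomorphism. For $x\in X$, define a $K_x$-linear map $F_x:P(d_x)\to P(d'_x)$ by
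$$F_x(q)=\max_k\Big((Fv_k)|_{Y'_x}+\max_{y\in Y_x}\big(w_k(y)+q(y)\big)\Big).$$
By (3), $F_x(f|_{Y_x})=(Ff)|_{Y'_x}$. By (a), the restrictions $f|_{Y_x}$ generate $P(d_x)$. Hence $F_x$ is invertible, with inverse $(F^{-1})_x$.

Apply Theorem A over each $K_x$. We obtain a unique bijection $\sigma:Y\to Y'$ over $X$ and a unique function $g$ satisfying (1) and (2). It remains to check that they respect blocks, atlases and regularity.

Let $s_k$ and $s'_l$ be sheets of $Y$ and $Y'$, and let $x\in Z_k\cap Z'_l$. Put $y=s_kx$ and $z=\sigma^{-1}(s'_lx)$. From (1), (2) and (a),
$$(Fv_k)(s'_lx)+(F^{-1}v'_l)(s_kx)=d(z,y)+d(y,z).\tag{4}$$
The left side is the restriction of an element $h_{kl}\in K$. By (b), whether it is finite depends only on the blocks containing the two sheets. The right side is finite exactly when $y$ and $z$ lie in the same block.

Every block surjects onto $X$. It follows that $\sigma^{-1}$ maps each block into a single block. By symmetry so does $\sigma$, and so $\sigma$ identifies blocks.

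Now suppose the two sheets lie in corresponding blocks. By (4) and (P3),
$$\{\sigma s_k=s'_l\}=Z_k\cap Z'_l\cap Z(h_{kl}).$$
This is a zero set, so the atlases are equivalent under $\sigma$. On this set, $g\circ s_k=(Fv_k)\circ s'_l$. As $l$ varies these sets cover $Z_k$, so $g$ is regular by gluing.

### Step 3. Every projective module arises

Let $P$ be projective. By Corollary 2.2, we may take $P$ to be the image of a column-finite idempotent matrix $E=(e_{kl})_{k,l\in I}$ with every $e_{kk}$ finite. If $P$ has $n$ generators, we may take $|I|\le n$.

*The poset.* Write $k\preceq l$ if $e_{kl}$ is finite. This is a preorder with finite principal lower sets. Let $C$ be the associated poset, with equivalence classes $I_c$.

For $k\in I_c$, put $\omega_k=\max_{l\in I_c}e_{kl}$. Then $e_{kl}+\omega_l\le\omega_k$ for $k,l\in I_c$. Conjugating $E$ by a diagonal matrix, we replace each $e_{kl}$ by $e_{kl}-\omega_k+\omega_l$. So we may assume that $e_{kl}\le0$ whenever $k$ and $l$ lie in the same class.

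Put $Z_k=Z(e_{kk})$. Corollary 2.2, applied to the image of $E(x)$ over $K_x$, gives
$$e_{ij}(x)=\max_{k:\ x\in Z_k}\big(e_{ik}(x)+e_{kj}(x)\big).\tag{5}$$

*The blocks.* Let $Y_c$ be the set of pairs $(x,k)$ with $k\in I_c$ and $x\in Z_k$, modulo the relation
$$(x,k)\sim(x,l)\iff e_{kl}(x)=e_{lk}(x)=0.$$
This is an equivalence relation, by idempotence and the normalisation. Equivalent indices have equal rows and equal columns in $E(x)$. The maps $s_kx=[x,k]$ form an atlas, with coincidence sets $Z(e_{kl})\cap Z(e_{lk})$.

For nonempty $J\subseteq I_c$, consider the zero set
$$W_J=\Big\{x\in\bigcap_{k\in J}Z_k:\ e_{ii}(x)=\max_{k\in J}\big(e_{ik}(x)+e_{ki}(x)\big)\text{ for all }i\in I_c\Big\}.$$
When $i=j\in I_c$, only indices $k\in I_c$ contribute to (5). So for each $x$, the set $J=\{k\in I_c:x\in Z_k\}$ is nonempty, and $x\in W_J$. Thus $Y_c\to X$ is surjective and the $W_J$ cover $X$.

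If $i\in I_c$ and $x\in W_J\cap Z_i$, then $e_{ik}(x)+e_{ki}(x)=0$ for some $k\in J$. Both terms are nonpositive, so $s_ix=s_kx$. This proves (O).

*The weights.* Set $d(s_kx,s_lx)=e_{kl}(x)$. This is well defined and has the required regularity. Conditions (P1) and (P2) are clear. If $e_{kl}(x)+e_{lk}(x)=0$, then $k,l$ lie in the same class and $s_kx=s_lx$, which gives (P3). So $(Y,d)$ is a weighted branched cover.

*The isomorphism.* For $p\in P$, define $f_p(s_kx)=p_k(x)$. The inequalities $e_{kl}+p_l\le p_k$ show that $f_p$ is well defined and lies in $L(Y,d)$. The map $p\mapsto f_p$ is linear. It is injective, because (5) and $Ep=p$ give
$$p_i(x)=\max_{k:\ x\in Z_k}\big(e_{ik}(x)+p_k(x)\big).$$

Given $f\in L(Y,d)$, put $p_i=\pi_*(r_i+f)$, where $r_i(s_kx)=e_{ik}(x)$. Then $p_i\in K$, and almost all $p_i$ are $-\infty$. Each $p(x)$ is a linear combination of columns of $E(x)$, so $Ep=p$. For $x\in Z_i$,
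$$p_i(x)=(\Pi f)(s_ix)=f(s_ix).$$
Thus $f=f_p$, and $P\cong L(Y,d)$.

### Step 4. Generators

By Step 1, an atlas with $n$ sheets gives $n$ generators. Conversely, if $L(Y,d)$ has $n$ generators, Step 3 represents it by a cover with at most $n$ sheets. By Step 2, that cover is isomorphic to $(Y,d)$. ∎

## 6. Topology and the number of generators

In this section $X$ is one of two models:

* a compact metrizable space, with $G=C(X,\mathbb R)$;
* an $H$-rational polytope $\Delta$, with $H\ne0$ and $K$ the fraction semifield of $\mathrm{CPA}(\Delta)$.

The zero sets are respectively the closed sets and the finite unions of $H$-rational polytopes in $\Delta$. In both cases, the closure of a Boolean combination of zero sets is a zero set.

Given an atlas, topologise $Y$ as a quotient of $\coprod_kZ_k$. The equivalence relation is closed, so $Y$ is compact and metrizable. The map $\pi$ is continuous, and the sheets are closed embeddings. Equivalent atlases give the same topology.

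**Lemma 6.1.** *In these models, an atlas satisfies* (O) *if and only if $\pi$ is open.*

*Proof.* Assume (O). If $\pi$ is not open, there are an open set $V$, a point $y\in V$ and a sequence $x_n\to\pi y$ outside $\pi(V)$. After passing to a subsequence, all $x_n$ lie in one of the closed sets $W$. Then $y=s_k(\pi y)$ for some sheet with $Z_k\supseteq W$. So $s_kx_n\to y$, a contradiction.

Assume $\pi$ is open. For a set $J$ of sheets, let $X_J$ be the set of $x$ with $\{k:x\in Z_k\}=J$, and let $W_J$ be its closure. The $W_J$ are zero sets covering $X$, and $W_J\subseteq Z_k$ for $k\in J$. The image of $Y\setminus\bigcup_{k\in J}s_k(Z_k)$ is open and misses $X_J$. It therefore misses $W_J$, which proves (O). ∎

### Proof of Theorem D

For $G=C(X,\mathbb R)$, regular functions are the continuous functions, by Tietze's theorem. For a continuous map $\pi:Y\to X$ of compact metrizable spaces, any finite closed cover of $Y$ on whose members $\pi$ is injective gives an atlas, and all such atlases are equivalent. By Steps 1 and 3, the modules in Theorem D are exactly those with one block. Parts 1 and 2 now follow from Theorem C and Lemma 6.1.

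For part 3, Theorem C over a one-point model shows that $E(x)$ has rank $|Y_x|$. So all fibres have $r$ points. Choose disjoint open neighbourhoods $V_1,\dots,V_r$ of the points of one fibre. Over the open set $\bigcap_i\pi(V_i)$, each $V_i$ contains exactly one point of each fibre. Hence $\pi$ is a covering map. Let $T\to X$ be the principal $S_r$-bundle of orderings of its fibres.

For $N\ge r$, let $Q_N$ be the space of $r$-tuples of points with pairwise disjoint supports in the simplex with $N$ vertices. This is a polyhedral complex of dimension $N-r$ with a free $S_r$-action. It is $(N-r-1)$-connected, by Bárány, Shlosman and Szűcs [BSS].

We claim that $\chi(\pi)\le N$ if and only if there is an equivariant map $T\to Q_N$. Such a map is the same as a partition of unity $p_1,\dots,p_N$ on $Y$ with $\pi$ injective on each set $\{p_k>0\}$. Given one, the closed sets $\{p_k\ge1/N\}$ show that $\chi(\pi)\le N$. Conversely, the off-diagonal part of $Y\times_XY$ is compact. So a closed set on which $\pi$ is injective has an open neighbourhood with the same property. A partition of unity subordinate to $N$ such neighbourhoods proves the claim.

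Now $T$ is a free $S_r$-complex of dimension $m$, and $Q_{m+r}$ is $(m-1)$-connected. An equivariant map $T\to Q_{m+r}$ can therefore be built cell by cell. Hence $\chi(\pi)\le m+r$.

Sharpness is clear for $m=0$. For $m\ge1$ and $r\ge2$, take
$$T=Q_{m+r},\qquad X=T/S_r,\qquad Y=T/S_{r-1},$$
with $d=-1$ off the diagonal. Dold's theorem [D] says that, for a nontrivial finite group, there is no equivariant map from an $(m-1)$-connected space to a free complex of dimension at most $m-1$. So there is no equivariant map $T\to Q_{m+r-1}$, and $L(Y,d)$ needs exactly $m+r$ generators. ∎

### Two examples

**Constant rank is needed in Theorem D(3).** Let $X=[-1,1]$. Form $Y_+$ by gluing $r-1$ copies of $X$ along $[-1,0]$, and $Y_-$ by gluing $r-1$ copies along $[0,1]$. Regard $Y=Y_+\sqcup Y_-$ as a single block, with $d$ the negative of any metric inducing its topology. The projection is open, and its fibres have at most $r$ points.

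In any atlas, each of the two points over $0$ lies on at least $r-1$ sheets, and no sheet contains both. So the module needs $2r-2$ generators. This exceeds $r+1$ when $r\ge4$.

**Branching occurs over the fraction semifield of $\mathrm{CPA}(\Delta)$.** Let $H=\mathbb Z$ and $\Delta=[-1,1]^2$. Let $Y\to\Delta$ be the cone on the connected double cover of $\partial\Delta$. The eight lifts of the four quadrants form an atlas, and the map is open. For distinct $y,y'$ over $x$, put
$$d(y,y')=-\max(|x_1|,|x_2|).$$
Then $L(Y,d)$ is a finitely generated projective module.

Suppose it were the image of an idempotent matrix with all diagonal entries $0$. Steps 2 and 3 would then give a continuous section of $Y\to\Delta$, and there is none. By Theorems A and B, $L(Y,d)$ is therefore not the base change of any projective $\mathrm{CPA}(\Delta)$-module.
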